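# The 273 co-Seifert fibrations of flat 3-orbifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratcliffe and Tschantz classified the geometric fibrations of compact connected flat 3-orbifolds over 1-orbifolds, up to affine equivalence. There are 67 classes over the circle and 206 over the interval. We give a short proof by hand, with explicit generators for every class.

## 1. Known results and what is new

A *co-Seifert fibration* is a geometric fibration of a compact connected flat 3-orbifold over a circle or an interval. Conway, Delgado Friedrichs, Huson and Thurston [1] enumerated the dual Seifert fibrations, using a computer to confirm inequivalence. Ratcliffe and Tschantz gave a computer-generated list of the co-Seifert fibrations in [2].

The simplest proof I know that this list is complete and irredundant is theirs [4]. It treats the 17 fibres in 17 sections, with 33 lemmas. It also relies on Theorems 7–12 of the companion paper [3], on earlier papers of the same authors, and on crystallographic tables.

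The classification is theirs. What is new here is the proof, which has three parts.

1. A fibration over an interval is a pair of *ends*, each of which can be moved independently (Lemma 1). This one directly proved statement replaces the criteria of [3, Theorems 7–10] and their case distinctions.
2. For 15 of the 17 fibres, the group of affinities is trivial or generalized dihedral. One computation in $\mathbb Z/n$ handles them all.
3. For the torus and the pillow, the enumeration reduces to permuting the three half-periods of a lattice. We need neither the amalgam decompositions nor the explicit matrix conjugations of [4].

Viewing such space groups as semidirect products and amalgams is standard; see [3] and [5, Chapter 8]. The normalizers of the wallpaper groups are classical [6], but we derive them.

We quote only the following three facts.

**(A) The dictionary** [2, Theorems 2, 4, 5, 8, 10 and Lemma 1]. Affine classes of co-Seifert fibrations correspond to isomorphism classes of pairs $(\Gamma,M)$, where $\Gamma$ is a 3-space group, $M\lhd\Gamma$, and $\Gamma/M$ is $\mathbb Z$ or $D_\infty$. In suitable coordinates $(z,t)\in\mathbb C\times\mathbb R$, the group $\Gamma$ acts on each factor separately. Its action on $\mathbb R$ is discrete with kernel $M$, and $M$ acts on $\mathbb C$ as a wallpaper group. The fibre is $\mathbb C/M$.

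**(B) Bieberbach's theorem.** Every isomorphism between wallpaper groups is conjugation by an affine map.

**(C) The list of the 17 wallpaper groups.** In particular, each finite subgroup of $GL_2(\mathbb Z)$ is conjugate to the point group of exactly one of the 13 wallpaper groups other than pg, pmg, pgg and p4g.

## 2. Statement

### The construction

Let $M$ be a wallpaper group with lattice $L$, point group $P$ and affine normalizer $N$. Put $G=N/M$, the group of affinities of the fibre. A translation by $x$ normalizes $M$ exactly when $x-px\in L$ for all $p\in P$. So there is an exact sequence

$$1\to T\to G\to W\to1,\qquad T=(\mathbb C/L)^P,\qquad W=\{\text{linear parts of }N\}/P.$$

An affine map commuting with $L$ is a translation. The centralizer of $M$ is therefore the group $U$ of translations by $P$-fixed vectors. Let $G^\circ$ be its image in $G$.

Throughout, *involutions include the identity*, and pairs in braces are unordered and may repeat an entry. A tilde denotes a lift from $G$ to $N$. For an element $\alpha\in G$, or for a pair of involutions $\alpha,\beta\in G$, define

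$$\Gamma(\alpha)=\langle M,\ (\tilde\alpha,\,t+1)\rangle,\qquad \Gamma\{\alpha,\beta\}=\langle M,\ (\tilde\alpha,\,-t),\ (\tilde\beta,\,1-t)\rangle .$$

By (A), after an affine change of $t$, every fibration over a circle has the first form and every fibration over an interval has the second.

Conversely, these groups act on $\mathbb R$ with kernel $M$, so they act properly and cocompactly on $\mathbb C\times\mathbb R$. They preserve a Euclidean metric exactly when their linear parts form a finite group. This happens exactly when $\alpha$, respectively $\alpha\beta$, has finite order in $W$. We call such elements and pairs *admissible*.

### Coordinates

Let $\zeta=e^{\pi i/3}$. Define linear maps

$$\varepsilon z=-z,\quad qz=iz,\quad hz=\zeta z,\quad rz=\bar z,\quad s=qr,\quad r'=\varepsilon r,\quad s'=\varepsilon s.$$

Let $a,b,c,d$ be the translations by $\frac12,\ \frac i2,\ \frac{1+i}2,\ \frac i{\sqrt3}$. Products are compositions. We take $L=\mathbb Z[\zeta]$ when $h$ occurs in the generators of $M$ or in a normal form, and $L=\mathbb Z[i]$ otherwise.

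Let $V$ be the 2-torsion subgroup of $\mathbb C/L$. For the square lattice, $V=\{1,a,b,c\}$.

The wallpaper groups are $\mathrm{p1}=L$, $\mathrm{p2}=\langle L,\varepsilon\rangle$, and those of Table 1. The table also specifies elements $\rho,\sigma\in G$ and the order $n$ of $\rho$. Its last column counts the classes over the circle and over the interval.

**Table 1.**

| $M$ | generators besides $L$ | $T$ | $W$ | $\rho$ | $\sigma$ | $n$ | classes |
|---|---|---|---|---|---|---|---|
| p6m | $h,r$ | 1 | 1 | – | – | – | 1 + 1 |
| p6 | $h$ | 1 | $\langle r\rangle$ | 1 | $r$ | 1 | 2 + 3 |
| p31m | $h^2,r$ | 1 | $\langle\varepsilon\rangle$ | 1 | $\varepsilon$ | 1 | 2 + 3 |
| p4m | $q,r$ | $\langle c\rangle$ | 1 | 1 | $c$ | 1 | 2 + 3 |
| p4g | $q,cr$ | $\langle c\rangle$ | 1 | 1 | $c$ | 1 | 2 + 3 |
| p4 | $q$ | $\langle c\rangle$ | $\langle r\rangle$ | $c$ | $r$ | 2 | 4 + 10 |
| cmm | $\varepsilon,s$ | $\langle c\rangle$ | $\langle r\rangle$ | $c$ | $r$ | 2 | 4 + 10 |
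| pmg | $\varepsilon,ar$ | $V$ | 1 | $a$ | $b$ | 2 | 4 + 10 |
| p3m1 | $h^2,r'$ | $\langle d\rangle$ | $\langle\varepsilon\rangle$ | $d$ | $\varepsilon$ | 3 | 3 + 4 |
| pmm | $\varepsilon,r$ | $V$ | $\langle s\rangle$ | $as$ | $s$ | 4 | 5 + 12 |
| pgg | $\varepsilon,cr$ | $V$ | $\langle s\rangle$ | $as$ | $s$ | 4 | 5 + 12 |
| p3 | $h^2$ | $\langle d\rangle$ | $\langle\varepsilon,r'\rangle$ | $dr'$ | $\varepsilon$ | 6 | 6 + 13 |
| cm | $s$ | $G^\circ$ | $\langle\varepsilon\rangle$ | 1 | $\varepsilon$ | 1 | 2 + 6 |
| pm | $r$ | $G^\circ\times\langle b\rangle$ | $\langle\varepsilon\rangle$ | $b$ | $\varepsilon$ | 2 | 4 + 21 |
| pg | $ar$ | $G^\circ\times\langle b\rangle$ | $\langle\varepsilon\rangle$ | $b$ | $\varepsilon$ | 2 | 4 + 21 |

Here $G^\circ$ is the diagonal circle for cm, the horizontal circle for pm and pg, and trivial otherwise. Put

$$B=G^\circ\times\langle\rho\rangle,\qquad B_2=\{x\in B:x^2=1\},\qquad \sigma_j=\rho^j\sigma .$$

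### The classification

**Theorem.** *Every co-Seifert fibration is affinely equivalent to exactly one of the following 273. A single element $\alpha$ stands for $\Gamma(\alpha)$, and a pair for $\Gamma\{\alpha,\beta\}$.*

**Fibre p6m:** $1$ and $\{1,1\}$.

**The other fibres of Table 1.** Let $J=\{0\}$ for $n$ odd and $J=\{0,1\}$ for $n$ even. Let $0\le m\le n/2$, $j\in J$ and $x,y\in B_2$. The normal forms are:

- (O) $\rho^m$ and $\sigma_j$;
- (I) $\{x,y\}$;
- (II) $\{x,\sigma_j\}$;
- (III) $\{\sigma_0,\sigma_m\}$, and also $\{\sigma_1,\sigma_{1+m}\}$ when $n$ and $m$ are both even.

**Fibre p2** (10 + 40 classes):

| normal forms | rows of [4] |
|---|---|
| $1,a;\ r,ar,cr;\ s,as;\ q,aq;\ h$ | 3, 5; 27, 30, 34; 37, 43; 77, 80; 171 |
| $\{1,1\},\{1,a\},\{a,a\},\{a,b\}$ | 10, 12, 13, 15 |
| $\{x,yr\}$ for $(x,y)=(1,1)$, $(1,a)$, $(1,c)$, $(a,1)$, $(a,a)$, $(a,b)$, $(a,c)$, $(c,1)$, $(c,a)$, $(c,c)$ | 49, 53, 58, 50, 54, 52, 60, 48, 52, 56 |
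| $\{xr,yr\}$ for $(x,y)=(1,1)$, $(1,a)$, $(1,c)$, $(a,a)$, $(a,b)$, $(a,c)$, $(c,c)$ | 16, 21, 23, 17, 24, 20, 18 |
| $\{x,s\};\{x,q\};\{xr,s\};\{xr,q\}$ for $x=1,a,c$ | 66, 70, 68; 84, 88, 86; 93, 98, 94; 112, 122, 114 |
| $\{s,s\},\{s,cs\},\{s,q\},\{s,cq\},\{q,q\},\{q,cq\}$ | 21, 22, 116, 118, 81, 82 |
| $\{r,hr\}$ | 180 |

**Fibre p1** (7 + 34 classes):

| normal forms | rows of [4] |
|---|---|
| $1,\varepsilon,r,s,q,h^2,h$ | 1, 4, 7, 9, 76, 144, 169 |
| $\{1,1\},\{1,a\},\{a,a\},\{a,b\},\{1,\varepsilon\},\{a,\varepsilon\},\{\varepsilon,\varepsilon\}$ | 6, 8, 7, 9, 11, 14, 2 |
| $\{x,r\};\{x,ar\}$ for $x=1,a,b,c,\varepsilon$ | 28, 30, 32, 34, 13; 31, 29, 33, 33, 14 |
| $\{x,s\}$ for $x=1,a,c,\varepsilon$ | 40, 43, 41, 15 |
| $\{r,r\},\{r,ar\},\{ar,ar\},\{s,s\}$ | 3, 5, 4, 5 |
| $\{r,r'\},\{ar,r'\},\{ar,br'\};\ \{r,s\},\{ar,s\}$ | 17, 18, 19; 91, 92 |
| $\{s,s'\},\{r,h^2r\},\{hr,h^3r\},\{r,hr\}$ | 20, 152, 151, 178 |

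The right-hand columns give the International Tables numbers by which [4] labels its rows. These catalogue names are quoted from [4] for comparison and play no part in the proof.

## 3. Reduction to ends

An **end** is a $G^\circ$-conjugacy class of involutions of $G$.

**Lemma 1.** *Fix the fibre group $M$.*

1. *Fibrations over the circle correspond to admissible elements of $G/G^\circ$, up to conjugation and inversion.*
2. *Fibrations over the interval correspond to admissible pairs of ends, up to simultaneous conjugation by $G$.*

*Proof.* (1) By (B), $\mathrm{Out}(M)=N/UM=G/G^\circ$. The extension $\Gamma(\alpha)=M\rtimes\mathbb Z$ is determined by the outer class of its monodromy. An isomorphism of pairs acts by an automorphism on $M$ and by $\pm1$ on $\mathbb Z$. These operations conjugate and invert the monodromy.

(2) Exchanging $\alpha$ and $\beta$ is realized by $t\mapsto\frac12-t$. Simultaneous conjugation is realized by an element of $N$ acting on $\mathbb C$.

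Since $D_\infty=C_2*C_2$, the group $\Gamma\{\alpha,\beta\}$ is the amalgam over $M$ of two extensions of index two. The first extension is determined by the automorphism of $M$ induced by $\tilde\alpha$ and by the element $\tilde\alpha^2\in M$. Conjugating $\tilde\alpha$ by an element of $U$ changes neither. The same holds for $\tilde\beta$. So the fibration depends only on the $G$-orbit of the pair of ends.

Conversely, let $\phi:\Gamma\{\alpha,\beta\}\to\Gamma\{\alpha',\beta'\}$ be an isomorphism preserving $M$. Two reflections generating $D_\infty$ fix adjacent mirror points, so they are conjugate to the standard generators in some order. After an inner automorphism and possibly an exchange, $\phi$ therefore induces the identity on $D_\infty$. By (B), after a simultaneous conjugation it is also the identity on $M$.

Now $\phi(\tilde\alpha,-t)=(\tilde\alpha',-t)$ for some lift $\tilde\alpha'$ of $\alpha'$. The two lifts induce the same automorphism of $M$, so $\tilde\alpha'=u\tilde\alpha$ with $u\in U$. They have the same square, so $\tilde\alpha u\tilde\alpha^{-1}=u^{-1}$. Since $U$ is a vector space, we can halve $u$, and

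$$\tilde\alpha'=u^{1/2}\,\tilde\alpha\,u^{-1/2}.$$

Thus $\alpha$ and $\alpha'$ define the same end. Likewise, so do $\beta$ and $\beta'$. ∎

## 4. The groups $G$

**Lemma 2.** *Let $M$ be as in Table 1.*

1. *Every automorphism of $L$ normalizing $P$ is an isometry.*
2. *The columns $T$ and $W$ are correct. For p6m, $G=1$. Otherwise $G=B\rtimes\langle\sigma\rangle$, where $\sigma$ has order 2 and inverts $B$.*

*Proof.* (1) If $P$ contains a rotation of order at least 3, a normalizing map conjugates it to itself or its inverse. The map is then $\mathbb C$-linear or antilinear. It has determinant $\pm1$, so it is an isometry.

Otherwise the reflections in $P$ share two eigenlines, which the map permutes. It therefore permutes the primitive lattice vectors on them, namely $\{\pm1,\pm i\}$ or $\{\pm1\pm i\}$. Again it is an isometry.

(2) The fixed groups of $\varepsilon$, $q$ and $h^2$ on $\mathbb C/L$ are $V$, $\langle c\rangle$ and $\langle d\rangle$. The point $d$ is fixed by $r'$ and inverted by $r$ and $h$. On the square torus, the fixed group of $r$ is the horizontal circle times $\langle b\rangle$, and that of $s$ is the diagonal circle. Intersecting these groups gives the column $T$.

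By (1), the linear parts of $N$ lie in the normalizer of $P$ in $\langle q,r\rangle$ or $\langle h,r\rangle$. This normalizer modulo $P$ is the listed $W$, except for pmg. For pmg the two axis directions cannot be exchanged, because only one of them carries mirrors, so $W=1$.

The listed linear generators of $W$ do normalize $M$. This is automatic when $M=L\rtimes P$. For pg and pgg it follows from $\varepsilon(ar)\varepsilon=a^{-1}r$ and $s(cr)s=cr'$. Hence $G=T\rtimes W$.

The stated form of $G$ can now be read from the table. For pmm and pgg, use $sas=b$, which gives $(as)^2=c$. For p3, use that $r'$ commutes with $d$. ∎

For the two remaining groups, every automorphism of $L$ normalizes $M$. So

$$G(\mathrm{p2})=V\rtimes PGL_2(\mathbb Z),\quad G^\circ=1;\qquad\quad G(\mathrm{p1})=(\mathbb C/L)\rtimes GL_2(\mathbb Z),\quad G^\circ=\mathbb C/L .$$

In both cases $W$ induces all permutations of $a,b,c$.

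## 5. Proof of the theorem

We apply Lemma 1. The case p6m is trivial.

### 5.1 The fourteen dihedral fibres

Here $W$ is finite, so everything is admissible. The group $G/G^\circ$ is dihedral of order $2n$. Its conjugacy classes are closed under inversion and are listed in (O).

The involutions of $G$ are the elements of $B_2$, which are central, and all elements of $B\sigma$. We have $x\sigma_jx^{-1}=x^2\sigma_j$ for $x\in B$, and squaring is onto in $G^\circ$. So the ends are the elements of $B_2$ and the cosets $G^\circ\sigma_j$ for $j\in\mathbb Z/n$. The group $G$ acts on the index by the maps

$$j\mapsto\pm j+2k .$$

The set $J$ represents the orbits of this action. This gives (I) and (II).

For two indices, their distance $m\le n/2$ in $\mathbb Z/n$ is invariant. An even shift takes the pair to $\{0,m\}$ or $\{1,1+m\}$. These two pairs are equivalent if $n$ is odd, by a shift, or if $m$ is odd, by $j\mapsto1+m-j$. If $n$ and $m$ are both even, parity separates them. This gives (III).

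### 5.2 The pillow, p2

Let $K=\{1,r,s,q\}\subset W=PGL_2(\mathbb Z)$, a Klein four-group. Call $1,r$ *even*: they act trivially on $V$. Call $s,q$ *odd*: they exchange $a$ and $b$. We use three observations.

- No two elements of $K$ are conjugate in $W$, since parity and determinant distinguish them.
- Each of $r,s,q$ has centralizer $K$ in $W$, by Lemma 2(1) for pmm, cmm and p4.
- By (C), every finite subgroup of $W$ is conjugate to a subgroup of $K$, to $\langle h\rangle\cong C_3$, or to $\langle h,r\rangle\cong S_3$.

**Circle.** Conjugate the image in $W$ to one of $1,r,s,q,h$.

Over $1$, the classes are $1$ and $a$. Over $r$, the only identification is $a\leftrightarrow b$, which leaves $r,ar,cr$. Over an odd $w$, the classes are $\{w,cw\}$ and $\{aw,bw\}$, of orders 2 and 4. Over $h$, all four elements are conjugate under $V$, since $h$ fixes no nontrivial element of $V$. Inversion identifies no two of these ten classes.

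**Interval.** Up to conjugacy, an admissible pair projects to exactly one pair from $K$, or to two distinct transpositions in $S_3$.

In the $S_3$ case, the transpositions $u,w$ fix different nontrivial elements $x,y\in V$. The involutions over them are $u,xu$ and $w,yw$. Conjugation by $y$ exchanges the first two and fixes the last two. Conjugation by $x$ does the opposite. So there is **1** class.

Over $\{1,1\}$, we count pairs from $V$ up to all permutations of $a,b,c$. There are **4**.

Over any other pair from $K$, a conjugating element must lie in $V\rtimes K$. The involutions over $K$ are the $xu$ with $u$ even and $x\in V$, together with $w$ and $cw$ for $w$ odd. The group $V\rtimes K$ acts on them through two independent switches:

- $K$ performs $a\leftrightarrow b$ on the even involutions and fixes the odd ones;
- $V$ performs $w\leftrightarrow cw$ on all odd involutions at once and fixes the even ones.

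The orbits are therefore as follows.

| projection | what remains to choose | classes |
|---|---|---|
| $\{1,r\}$ | an ordered pair from $V$, modulo $a\leftrightarrow b$ | **10** |
| $\{r,r\}$ | an unordered pair from $V$, modulo $a\leftrightarrow b$ | **7** |
| one even, one odd (4 cases) | the even translation part: $1$, $a$ or $c$ | **12** |
| both odd (3 cases) | whether the translation parts agree | **6** |

These are the 40 listed pairs.

### 5.3 The torus, p1

**Circle.** Here $G/G^\circ=GL_2(\mathbb Z)$. By (C), its finite cyclic subgroups are generated, up to conjugacy, by $1,\varepsilon,r,s,q,h^2,h$. In each of them the generator is unique up to inversion. This gives seven classes.

**Interval.** Write $T=\mathbb C/L$ additively, and let $u$ be a linear involution. The map $z\mapsto uz+x$ is an involution exactly when $(1+u)x=0$. Conjugating by $y\in T$ adds $(1-u)y$ to $x$. So the ends over $u$ form the group

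$$\ker(1+u)/\operatorname{im}(1-u).$$

By (C), every reflection is conjugate to $r$ on the square lattice (*rectangular*) or to $s$ (*rhombic*). Write $x=x_1+ix_2$.

- Over $1$ the ends are $1,a,b,c$, and over $\varepsilon$ there is one end. Call these five ends *scalar*.
- Over $r$, the kernel is $\{2x_1=0\}$ and the image is $\{x_1=0\}$. There are two ends, the *mirror* $r$ and the *glide* $ar$. They are not conjugate in $G$, since only the mirror has fixed points.
- Over $s$, kernel and image both equal $\{x_1+x_2=0\}$. There is one end.

*Two scalar ends.* Up to permutations of $a,b,c$, there are **7** pairs.

*One scalar end.* Conjugate the other end to $r$, $ar$ or $s$. By Lemma 2(1), its stabilizer in $W$ is $\langle\varepsilon,r\rangle$ in the first two cases, and this group fixes every scalar end. In the last case the stabilizer is $\langle\varepsilon,s\rangle$, which only exchanges $a$ and $b$. This gives $5+5+4=$ **14** pairs.

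*Two ends over the same reflection.* There are three rectangular pairs and one rhombic pair, making **4**.

*Ends over distinct reflections.* The reflections generate a dihedral group of order 4, 6, 8 or 12. In these groups two generating reflections have adjacent mirrors, so the generating pair is unique up to conjugacy. By (C), the group is the point group of pmm, p4m, cmm, p31m, p3m1 or p6m. The linear pair is accordingly

$$\{r,r'\},\quad\{r,s\},\quad\{s,s'\},\quad\{r,h^2r\},\quad\{hr,h^3r\},\quad\{r,hr\}.$$

It remains to choose mirror or glide for each rectangular reflection. The first pair has two rectangular members, which $s$ exchanges, so it gives three classes. The second has one rectangular member and gives two classes. In the last four pairs every reflection exchanges the two vectors of a lattice basis and so is rhombic. These give one class each, for a total of **9**.

These are the 34 listed pairs.

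Table 1 contributes $50+132$ classes. Altogether there are $50+10+7=67$ classes over the circle and $132+40+34=206$ over the interval. ∎

## 6. The remaining data of [4]

### Structure groups and dual fibrations

The tables of [4] also record a structure group, its action, and the dual Seifert fibration. All of these follow from the normal form.

Let $H=\langle\alpha\rangle$ or $\langle\alpha,\beta\rangle\subset G$. This group is finite for each normal form. Let $k$ be the order of $\alpha$, respectively $\alpha\beta$. Let $\Delta_0$ be the kernel of $\Gamma/M\to H$, viewed as a group acting on $\mathbb R$.

The elements of $\Gamma$ acting trivially on $\mathbb C$ are exactly the $(1,\delta)$ with $\delta\in\Delta_0$. So the structure group $\Gamma/(M\times\Delta_0)$ is $H$, and

$$(\mathbb C\times\mathbb R)/\Gamma=(\mathbb C/M\times\mathbb R/\Delta_0)/H.$$

The dual Seifert fibration has fibre $\mathbb R/\Delta_0$ and base $(\mathbb C/M)/H$. There are three cases.

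- **Circle.** Here $\Delta_0=k\mathbb Z$, and $H=C_k$ acts by ($\alpha$, rotation of order $k$).
- **Interval, $\alpha,\beta\neq1$.** Every reflection of $D_\infty$ is conjugate to a standard generator, so none lies in $\Delta_0$. Thus $\Delta_0=k\mathbb Z$. The group $H$ is dihedral of order $2k$ and acts by ($\alpha$, reflection) and ($\alpha\beta$, rotation of order $k$).
- **Interval, $\alpha=1$.** Now $\mathbb R/\Delta_0$ is an interval. The group $H=\langle\beta\rangle$ is trivial or acts by ($\beta$, reflection).

### Concordance

Each classifying pair in [4] is conjugate in $G$ to one of our normal forms. The rows for p1 and p2 were given in the theorem, and the others follow below.

We order $B_2$ with the identity first, and as $1,a,b,c$ when it is $V$. Pairs in (I) are in lexicographic order, and $m$ increases. Semicolons separate the families in the order stated in the theorem, with $j=0$ first.

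| $M$ | (O) | (I) | (II) | (III) |
|---|---|---|---|---|
| p6m | 183 | 191 | | |
| p6 | 168; 184 | 175 | 192 | 177 |
| p31m | 157; 185 | 189 | 193 | 162 |
| p4m | 99; 107 | 123 | 139 | 129 |
| p4g | 100; 108 | 127 | 140 | 125 |
| p4 | 75, 79; 103, 104 | 83, 87, 85 | 124, 126; 128, 130 | 89, 97; 90 |
| cmm | 35, 42; 101, 102 | 65, 69, 67 | 132, 134; 136, 138 | 111, 121; 113 |
| pmg | 28, 39; 40, 46 | 51, 67, 49 | 63, 72; 74, 66 | 57, 64; 53 |
| p3m1 | 156, 160; 186 | 187 | 194 | 164, 166 |
| pmm | 25, 109, 44; 105, 38 | 47, 71, 59 | 131, 137; 65, 63 | 115, 141, 119; 51, 74 |
| pgg | 32, 110, 45; 106, 41 | 55, 72, 50 | 135, 133; 64, 68 | 117, 142, 120; 54, 73 |
| p3 | 143, 161, 146, 158; 173, 159 | 174, 188, 149 | 176, 163; 190, 182 | 147, 167, 148, 165; 150, 155 |
| cm | 8; 36 | 38, 42, 39 | 63, 64 | 12 |
| pm | 6, 8; 26, 31 | 25, 38, 35, 44, 26, 46, 36, 28, 40, 31 | 51, 55, 53, 58; 59, 62, 57, 62 | 10, 12; 11 |
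| pg | 7, 9; 29, 33 | 26, 39, 36, 46, 27, 45, 37, 29, 41, 30 | 57, 54, 60, 52; 62, 56, 61, 60 | 13, 15; 14 |

Up to conjugacy, the names used in [4] for $(\rho,\sigma_0,\sigma_1)$ are:

- p4: (2-rot., c-ref., t-ref.);
- cmm: (c-ref., d-ref., 2-rot.);
- pmg: (c-ref., 2-rot., m-ref.);
- p3m1: (3-rot., t-ref., t-ref.);
- pmm and pgg: (4-rot., d-ref., m-ref.);
- p3: (6-sym., 2-rot., t-ref.).

For the other fibres, either $G$ has order at most 2 or [4] defines its names by coordinate formulas. The text of [4] reports forty-four interval classes for p2, but its Table 16 correctly lists forty.

### Enantiomorphic pairs

The application in [4] also follows quickly.

**Corollary.** *Take a normal form with fibre p1 or p2 in which the image $w\in W$ of $\alpha$, respectively $\alpha\beta$, satisfies $w^2\neq1$. Then $\Gamma$ and its mirror image form an enantiomorphic pair. These are the ten rows 76, 91, 92, 144, 151, 152, 169, 171, 178 and 180.*

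*Proof.* These groups preserve orientation. We must show that no orientation-reversing affine map normalizes $\Gamma$.

The linear parts of $\Gamma$ include elements of order at least 3, and all such elements are rotations about the $t$-axis. The linear part of a normalizing map therefore preserves both factors of $\mathbb C\times\mathbb R$ and is a similarity on $\mathbb C$. On $\mathbb R$ it is $\pm1$, since it preserves the translations of $\Gamma/M$.

Suppose the map reverses orientation. It then sends a screw motion with angle $\theta$ and vertical displacement $1$ to one with data $(-\theta,1)$ or $(\theta,-1)$. Either possibility gives $w=w^{-1}$, a contradiction. ∎

## References

1. J. H. Conway, O. Delgado Friedrichs, D. H. Huson and W. P. Thurston, *On three-dimensional space groups*, Beiträge Algebra Geom. 42 (2001), 475–507; arXiv:math/9911185.
2. J. G. Ratcliffe and S. T. Tschantz, *Fibered orbifolds and crystallographic groups*, Algebr. Geom. Topol. 10 (2010), 1627–1664; arXiv:0804.0427.
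3. J. G. Ratcliffe and S. T. Tschantz, *Co-Seifert fibrations of compact flat orbifolds*, arXiv:2002.12799.
4. J. G. Ratcliffe and S. T. Tschantz, *Co-Seifert fibrations of compact flat 3-orbifolds*, arXiv:2003.03378. An earlier account of [3] and [4] is in arXiv:1112.3981.
5. J. A. Hillman, *Four-manifolds, geometries and knots*, Geom. Topol. Monogr. 5 (2002); arXiv:math/0212142.
6. E. Koch, W. Fischer and U. Müller, *Euclidean and affine normalizers of plane groups and space groups*, International Tables for Crystallography, Vol. A, Chapter 15.2.
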